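\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ver}{\mathbf{v}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A nonlinear Feller theorem on a network]{A nonlinear Feller theorem for degenerate parabolic PDEs on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully nonlinear, possibly degenerate parabolic equations on the edges of a finite network, and we ask which vertex conditions are compatible with the comparison principle. Our main result is a nonlinear version of Feller's classification: every order-preserving, nonexpansive semigroup whose orbits solve the equations on the edges satisfies, at each vertex, a min-max of Feller's linear conditions. No generator, convexity or scale invariance is assumed. These conditions characterize the semigroup if it is local at all vertices but one, or if it is concave, and an example shows that some restriction is needed. Conversely, we prove well-posedness for such conditions and determine exactly when two of them have the same solutions. In particular, the local semigroups are precisely those given by dynamic nonlinear Kirchhoff conditions.
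\end{abstract}

\maketitle

\section{Introduction.}

A finite network $\Gamma$ consists of vertices $\ver\in\VV$ joined by edges $E\in\EE$. Suppose that each edge carries its own, possibly degenerate, parabolic equation
\begin{equation}\label{pde}
u_t+G_E(x,u_x,u_{xx})=0\quad\text{in }(0,\infty)\times E,
\end{equation}
the model case being $G_E=-a_E(x)u_{xx}+H_E(x,u_x)$ with $a_E\ge0$. These equations determine $u$ only once they are coupled at the vertices. One usually selects a vertex condition, for instance Kirchhoff's, and then proves a comparison principle. In this paper we start from the comparison principle and look for all the conditions that are compatible with it.

More precisely, we call \emph{realization} of \eqref{pde} an order-preserving, nonexpansive semigroup $(S_t)_{t\ge0}$ on $C(\Gamma)$ whose orbits $u(t,x)=S_tf(x)$ are continuous viscosity solutions of \eqref{pde} in the open edges. Nothing is required at the vertices. The problem is to find all realizations.

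We describe the answer at a single \emph{junction}, that is, a vertex $O$ with $N$ incident edges, writing $\partial_iu$ for the derivative along the $i$-th edge in the direction leaving $O$. For the heat equation and linear semigroups, the answer goes back to Feller: the condition at $O$ is $Lu=0$, where
\begin{equation}\label{feller}
Lu=\alpha u_t(t,O)+\gamma u(t,O)-\sum_{i=1}^N\beta_i\partial_iu(t,O)-\int\big(u(t,y)-u(t,O)\big)\mu(dy).
\end{equation}
The nonnegative parameters $\alpha,\gamma,\beta_i$ and the measure $\mu$ describe stickiness, killing, reflection and jumps. We prove the following in the nonlinear case (Theorems~\ref{wp} and~\ref{main}).
\begin{itemize}
\item[(A)] Every realization satisfies, at each vertex, a condition
\begin{equation}\label{minmax}
\min_a\max_b\{L_bu-c_{ab}\}=0,
\end{equation}
where the $L_b$ are operators of the form \eqref{feller}. If the realization is local at $O$, the condition reads
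\begin{equation}\label{kirch}
F\big(u_t(t,O),u(t,O),\partial_1u(t,O),\dots,\partial_Nu(t,O)\big)=0,
\end{equation}
with $F$ Lipschitz continuous, nondecreasing in its first two arguments and nonincreasing in the others.
\item[(B)] These conditions characterize the realization if it is local at all vertices except possibly one, or if it is concave.
\item[(C)] Conversely, under nondegeneracy assumptions which are automatically satisfied in case (B), conditions \eqref{minmax} define a well-posed problem. Two of them have the same solutions if and only if they never have opposite signs on an explicit set, which depends only on \eqref{pde}.
\end{itemize}
Thus the Kirchhoff conditions, allowed to depend on $u_t$ and to be only weakly monotone, are the only local vertex conditions. The restriction in (B) cannot be dropped, even for the heat equation on an interval: two vertices can ``slide'' together at a speed that no condition \eqref{minmax} detects (Section~\ref{sec:sliding}).

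The linear theory was developed by Feller~\cite{Fe} and It\^o and McKean~\cite{IMK} on intervals, and extended to metric graphs by Kostrykin, Potthoff and Schrader~\cite{KPS}, Werner~\cite{We} and Bobrowski and Pilipenko~\cite{BP}. It relies on resolvents and Markov processes. On the nonlinear side, Imbert and Monneau~\cite{IM} proved that, for quasiconvex Hamilton--Jacobi equations, general junction conditions reduce to a one-parameter family of \emph{flux-limited} ones. Related reductions are due to Imbert and Nguyen~\cite{IN} for diffusions that vanish at the junction, and to Guerand~\cite{Gu} and Forcadel, Imbert and Monneau~\cite{FIM} for nonconvex boundary value problems. Lions and Souganidis~\cite{LS1,LS2} proved comparison for nonconvex Hamiltonians with Kirchhoff conditions; see the book~\cite{BC} for an account of both theories. Barles, Ley and Topp~\cite{BLT} then treated stationary equations in which diffusive and degenerate edges meet at the same vertex, and raised the question of the parabolic problem. Our assumptions on the edges are modelled on theirs.

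In all these nonlinear works, the form of the vertex condition is given in advance. The closest result to ours is that of Cardaliaguet~\cite{Ca}. For first-order equations on two half-lines with uniformly concave Hamiltonians, he shows that a contractive semigroup which commutes with constants, has finite speed of propagation and is scale invariant must be flux-limited. His proof identifies self-similar solutions, a tool which is not available here. In the whole space, the axiomatic approach to viscosity solutions is due to Alvarez, Guichard, Lions and Morel~\cite{AGLM}, see also Biton~\cite{Bi}; there, a regularity axiom provides the generator.

The difficulty is that we have no such axiom. We do not know that $S_tf(O)$ is differentiable at $t=0$ for any $f$, and the orbits need not be differentiable at $O$. We use only the \emph{lower} derivative of $S_tf(O)$ at $t=0$. It defines a monotone set of data, and the boundary of this set is the vertex condition. For this to identify the semigroup, we need a comparison result for arbitrary monotone conditions, including nonlocal ones of infinite activity. It follows from Proposition~\ref{contact}: when a subsolution overtakes a supersolution, they are touched at some vertex by test functions with the \emph{same} spatial profile on the whole network and with different speeds. The study of one-sided slopes in its proof follows~\cite{LS1,LS2}. The elimination of the diffusive edges from the vertex inequality and the concave barrier of Lemma~\ref{slopes} come from~\cite{BLT}.

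Section~\ref{sec:setting} contains the assumptions and introduces the vertex conditions. Viscosity solutions are defined in Section~\ref{sec:visco}, and comparison is proved in Section~\ref{sec:comp}. Section~\ref{sec:class} contains the well-posedness and classification theorems, their special cases, the sliding example and an application to monotone approximations. Two barriers are constructed in Appendix~A.

\section{Equations on a network with nonlinear Feller conditions.}\label{sec:setting}

\subsection{Network and function spaces.}
The network $\Gamma$ is a connected finite union of closed segments which meet only at their end points, and $\rho$ is its geodesic distance. Edges are open, and vertices with a single incident edge are treated like the others. We write $\|\cdot\|$ for the supremum norm and $C^2(\Gamma)$ for the continuous functions which are $C^2$ on each closed edge.

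When a vertex $\ver$ is under consideration, $E_1,\dots,E_N$ are its incident edges, parametrized by the arc length $x$ from $\ver$, and $\partial_if(\ver)$, $\partial_i^2f(\ver)$ are the derivatives at $x=0$. We denote by $\Gamma_\ver$ the network \emph{cut at $\ver$}: the compact space in which $\ver$ is replaced by $N$ distinct end points $\ver_1,\dots,\ver_N$.

We fix, once and for all, the following functions in $C^2(\Gamma)$:
\begin{itemize}
\item $\chi=\chi_\ver$, equal to $\rho(\cdot,\ver)$ near $\ver$ and positive on $\Gamma\setminus\{\ver\}$;
\item $\zeta$, equal to $\rho(\cdot,\VV)$ near $\VV$ and positive on $\Gamma\setminus\VV$.
\end{itemize}
The continuous functions which have derivatives $\partial_if(\ver)$ at $\ver$ are exactly those of the form $f=r+\chi q$, with $r\in\R$ and $q\in C(\Gamma_\ver)$. They are dense in $C(\Gamma)$. We write
\[
D_\ver f:=q=\frac{f-f(\ver)}{\chi},\qquad\text{so that}\quad D_\ver f(\ver_i)=\partial_if(\ver).
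\]
If $q\in C^2(\Gamma_\ver)$, then $f\in C^2(\Gamma)$ and $\partial_i^2f(\ver)=2q'(\ver_i)$.

\subsection{The operators on the edges.}
The following assumptions are in force throughout the paper, with constants $\theta,\Lambda>0$. We write $G_i$ for $G_{E_i}$ in the coordinate $x$ above.
\begin{itemize}
\item[(G1)] $G_E:\bar E\times\R\times\R\to\R$ is continuous, nonincreasing in its last variable, and $|G_E(x,p,X)-G_E(x,p',X')|\le\Lambda(|p-p'|+|X-X'|)$.
\item[(G2)] There is a modulus $\omega$ such that
\[
G_E(y,k(x-y),Y)-G_E(x,k(x-y),X)\le\omega(k|x-y|^2+|x-y|)
\]
whenever $k>0$ and $-3kI\le\left(\begin{smallmatrix}X&0\\0&-Y\end{smallmatrix}\right)\le3k\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.
\item[(G3)] For each vertex $\ver$ and each $i$, one of the following holds for all small $x$:
\begin{align}
&G_i(x,p,X)-G_i(x,p,X')\ge\theta(X'-X)\quad\text{for }X'\ge X;\label{ell}\\
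&|G_i(x,p,X)-G_i(x,p,0)|\le\Lambda x^2|X|\ \text{ and }\ G_i(x,p,0)\ge\theta|p|-\Lambda.\label{deg}
\end{align}
\end{itemize}
We let $\D_\ver$ be the set of indices for which \eqref{deg} holds, and put $H_i(p)=G_i(0,p,0)$. Assumption (G2) is the usual structure condition \cite[(3.14)]{CIL}. The semilinear operators of~\cite{BLT} satisfy (G1)--(G3): there $\sqrt{a_E}$ is Lipschitz continuous and $H_E$ is coercive near the vertices where $a_E$ vanishes.

\subsection{Nonlinear Feller conditions.}
A \emph{datum} at $\ver$ is an element $\xi=(s,r,q)$ of $\X_\ver=\R\times\R\times C(\Gamma_\ver)$. It stands for $(u_t(t,\ver),u(t,\ver),D_\ver u(t,\cdot))$. We order the data by
\[
(s,r,q)\preceq(s',r',q')\quad\Longleftrightarrow\quad s\le s',\ r\le r',\ q\ge q',
\]
and we use the two nonnegative directions
\[
\be=(1,1,-1),\qquad\bd=(1,1,-\zeta/\chi).
\]
The function $\zeta/\chi$ equals $1$ near the points $\ver_i$ and vanishes exactly at the other vertices.

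\begin{defi}
A \emph{Feller function} at $\ver$ is a nondecreasing map $F:\X_\ver\to\R$ such that $F(\xi+c\be)=F(\xi)+c$ for all $c\in\R$. It is
\begin{itemize}
\item \emph{local} if it depends on $q$ only through $q(\ver_1),\dots,q(\ver_N)$;
\item \emph{admissible} if the set $\{r+\chi q:\ F(s,r,q)\ge0\text{ for some }s\}$ and the analogous set with $F\le0$ are both dense in $C(\Gamma)$;
\item \emph{transversal} if, for each $\xi$, the map $c\mapsto F(\xi+c\bd)$ has at most one zero.
\end{itemize}
A family $F=(F_\ver)_{\ver\in\VV}$ of Feller functions is \emph{regular} if all of them are admissible and at most one is not transversal.
\end{defi}

Feller functions are $1$-Lipschitz for the supremum norm. The identity $F(\xi+c\be)=F(\xi)+c$ is only a normalization. Indeed, if $\tilde F$ is continuous, nondecreasing and has exactly one zero on each line $\xi+\R\be$, then $\tilde F(\xi-F(\xi)\be)=0$ defines a Feller function with the same sign. This covers the classical Kirchhoff condition, the nonlinear ones for which existence is proved in~\cite{BLT}, and the flux-limited conditions.

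A local $F$ is admissible if and only if, for each $r$, $F(\cdot,r,\cdot)$ takes a nonnegative and a nonpositive value. This excludes a fixed Dirichlet condition, which is incompatible with arbitrary initial data. Its role is played by the condition $u_t(t,\ver)=0$.

Through $\xi\mapsto(s,r,-q)$, $\X_\ver$ is the space of continuous functions on the union of $\Gamma_\ver$ and two isolated points. Let $L_\nu$ be the integral against a probability measure $\nu$ on this compact space. The $L_\nu$ are exactly the operators \eqref{feller} normalized by $\alpha+\gamma+\sum_i\beta_i+\int\chi\,d\mu=1$. Any real-valued inf-sup of functions $L_\nu-c$ is a Feller function. The converse is part (i) of the next lemma, a classical representation (see~\cite{RS}, and~\cite{GS} for nonlocal elliptic operators).

\begin{lema}\label{rep}
Let $F$ be a Feller function.
\begin{itemize}
\item[(i)] $F(\xi)=\min_{\{F(\xi')=0\}}\max_\nu L_\nu(\xi-\xi')$. If $F$ is convex, then $F=\sup_\nu(L_\nu-c_\nu)$ for some $c_\nu\in(-\infty,+\infty]$.
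\item[(ii)] $F$ is transversal if it is local, or if it is admissible and convex.
\end{itemize}
\end{lema}

\begin{proof}
(i) The number $\max_\nu L_\nu(\xi)$ is the least $c$ such that $\xi\preceq c\be$. Hence $F(\xi)\le F(\xi')+\max_\nu L_\nu(\xi-\xi')$, with equality for $\xi'=\xi-F(\xi)\be$. A convex $F$ is the supremum of its supporting affine functions. Their linear parts are nondecreasing and equal to $1$ at $\be$, so they are of the form $L_\nu$ by the Riesz theorem.

(ii) If $F$ is local, $F(\xi+c\bd)=F(\xi)+c$. If $F$ is admissible, Lemma~\ref{barrier} applied to $\xi+\be$ gives $F(\xi+c\bd)\le-1$ for $c$ very negative. A nondecreasing convex function which takes a negative value has at most one zero.
\end{proof}

Given a family $F$ of Feller functions, we consider the problem
\begin{equation}\label{pb}
\begin{cases}
u_t+G_E(x,u_x,u_{xx})=0&\text{in }(0,\infty)\times E,\ E\in\EE,\\
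F_\ver\big(u_t(t,\ver),u(t,\ver),D_\ver u(t,\cdot)\big)=0&\text{for }t>0,\ \ver\in\VV.
\end{cases}
\end{equation}

\subsection{Realizations.}

\begin{defi}
A \emph{realization} of \eqref{pde} is a family of maps $S_t:C(\Gamma)\to C(\Gamma)$, $t\ge0$, with $S_0=\mathrm{Id}$ and $S_{t+t'}=S_tS_{t'}$, such that
\begin{itemize}
\item[(R1)] if $f\le g+c$ with a constant $c\ge0$, then $S_tf\le S_tg+c$;
\item[(R2)] each orbit $(t,x)\mapsto S_tf(x)$ is continuous on $[0,\infty)\times\Gamma$ and is a viscosity solution of \eqref{pde} in the open edges.
\end{itemize}
It is \emph{local at $\ver$} if $S_hf(\ver)-S_hg(\ver)=o(h)$ as $h\to0$ whenever $f=g$ near $\ver$. It is \emph{concave} if $f\mapsto S_tf(x)$ is concave for all $t,x$.
\end{defi}

Property (R1) says that $S_t$ is order-preserving and nonexpansive. Concavity is the property of value functions of minimization problems.

\section{Viscosity solutions and their behavior at the vertices.}\label{sec:visco}

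All sub- and supersolutions are defined on $[0,\infty)\times\Gamma$ and bounded on bounded time intervals. Subsolutions are upper semicontinuous (usc) and supersolutions are lower semicontinuous (lsc). A \emph{test function} is a continuous $\varphi$ such that $\varphi_t,\varphi_x,\varphi_{xx}$ are continuous up to the ends of each edge. It \emph{touches $u$ from above} at $(t,\ver)$, $t>0$, if $\varphi(t,\ver)=u(t,\ver)$ and $\varphi\ge u$ on $I\times\Gamma$ for a neighborhood $I$ of $t$. For local conditions, it is equivalent to require the inequality only near $(t,\ver)$.

\begin{defi}\label{def-visc}
A function $u$ is a \emph{subsolution for $F$} if it is a viscosity subsolution of \eqref{pde} in the open edges and, whenever a test function $\varphi$ touches $u$ from above at $(t,\ver)$, we have at this point
\[
\min\Big\{F_\ver(\varphi_t,\varphi,D_\ver\varphi),\ \min_{1\le i\le N}\big(\varphi_t+G_i(0,\partial_i\varphi,\partial_i^2\varphi)\big)\Big\}\le0.
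\]
\emph{Supersolutions} are defined by touching from below, replacing both minima by maxima and reversing the inequality. A \emph{solution} of \eqref{pb} is a continuous function which is both.
\end{defi}

We write $(s,r,q)\in J^+_\ver u$ if, for some $t>0$, we have $u(t,\ver)=r$ and
\[
u(t+h,x)\le r+sh+\chi(x)q(x)+o(h)\quad\text{as $h\to0$, uniformly in }x\in\Gamma.
\]
The set $J^-_\ver u$ is defined with the reverse inequality. If a test function $\varphi$ touches $u$ from above at $(t,\ver)$, then
\begin{equation}\label{jet}
(\varphi_t,\varphi,D_\ver\varphi+\e)(t,\ver)\in J^+_\ver u\quad\text{for all }\e>0.
\end{equation}
Indeed $h(\varphi_t(t,x)-\varphi_t(t,\ver))-\e\chi(x)\le o(h)$ uniformly in $x$, by continuity of $\varphi_t$. A symmetric statement holds from below.

As in \cite[Section 3]{BLT}, only the degenerate edges matter in the vertex inequality.

\begin{prop}\label{reduc}
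If $u$ is a subsolution for $F$ and $(s,r,q)\in J_\ver^+u$, then
\[
\min\Big\{F_\ver(s,r,q),\ \min_{i\in\D_\ver}\big(s+H_i(q(\ver_i))\big)\Big\}\le0.
\]
The symmetric statement holds for supersolutions and $J^-_\ver$.
\end{prop}

\begin{proof}
Bound $sh+o(h)$ from above by $\psi(t+h)$, where $\psi\in C^1$, $\psi(t)=0$ and $\psi'(t)=s$. Given $\e>0$, choose $\tilde q\in C^2(\Gamma_\ver)$ with $q\le\tilde q\le q+\e$. The derivatives $\tilde q'(\ver_i)$ may be taken as negative as we wish. By \eqref{ell}, we can thus arrange that $s+G_i(0,\tilde q(\ver_i),2\tilde q'(\ver_i))>0$ for all $i\notin\D_\ver$. Use the test function $r+\psi+\chi\tilde q$ and let $\e\to0$.
\end{proof}

We say that $p$ is an \emph{upcrossing} of a continuous function $h:\R\to\R$ if, for all $\e>0$, $h$ takes a negative value in $(p-\e,p)$ and a positive value in $(p,p+\e)$. In particular $h(p)=0$. The \emph{characteristic set} at $\ver$ is
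\[
\Sigma_\ver=\big\{(s,r,q)\in\X_\ver:\ q(\ver_i)\text{ is an upcrossing of }s+H_i\text{ for each }i\in\D_\ver\big\}.
\]
It is all of $\X_\ver$ if $\D_\ver=\emptyset$. Sets of this kind appear in the first-order theory~\cite{IM,Gu,FIM}. On $\Sigma_\ver$, the sign of $F_\ver$ can be read off from the initial speed of the solutions.

\begin{prop}\label{speed}
Let $\xi=(s,r,q)\in\Sigma_\ver$ and let $u$ be a solution of \eqref{pb} with $u(0,\cdot)=r+\chi q$. If $F_\ver(\xi)>0$, then $u(h,\ver)<r+sh$ for small $h>0$. If $F_\ver(\xi)<0$, then $u(h,\ver)>r+sh$ for small $h>0$.
\end{prop}

\begin{proof}
We treat the first case, the second being symmetric. Choose $\tilde q\in C^2(\Gamma_\ver)$ with $q<\tilde q$, close to $q$, such that
\[
F_\ver(s,r,\tilde q)>0,\qquad s+G_i(0,\tilde q(\ver_i),2\tilde q'(\ver_i))>0\quad\text{for all }i.
\]
For $i\in\D_\ver$ this uses the upcrossing property, and for $i\notin\D_\ver$ we take $\tilde q'(\ver_i)$ very negative. The inequalities persist for some $\tilde s<s$. Put $b=r+\tilde st+\chi\tilde q$.

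There is an open neighborhood $B$ of $\ver$, containing no other vertex, in which $b$ is a strict classical supersolution of \eqref{pde}. For $\tau>0$ small, we have $u<b$ on $[0,\tau]\times(\Gamma\setminus B)$ and $F_\ver(\tilde s,r+\tilde st,\tilde q)>0$ for $t\le\tau$. A positive maximum of $u-b-\delta/(\tau-t)$ on $[0,\tau)\times\Gamma$, with $\delta>0$, would be attained in $(0,\tau)\times B$ and would contradict Definition~\ref{def-visc}. Hence $u\le b$ for $t<\tau$.
\end{proof}

\section{Comparison for the degenerate problem with Feller conditions.}\label{sec:comp}

We call a family $F$ \emph{coercive} if
\begin{equation}\label{coerc}
F_\ver(s,r,q)\ge\frac{s-\theta q(\ver_i)-\Lambda}{1+\theta}\quad\text{for all $\ver\in\VV$ and }i\in\D_\ver.
\end{equation}

\begin{teo}\label{comp}
Let $F,F'$ be families of Feller functions which are transversal at all vertices except possibly one common vertex $O$. Assume that
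\begin{equation}\label{order}
\text{there is no $\ver\in\VV$ and $\xi\in\Sigma_\ver$ with }F_\ver(\xi)<0<F'_\ver(\xi).
\end{equation}
Let $u$ be a subsolution for $F$ and $w$ a supersolution for $F'$, with $u(0,\cdot)\le w(0,\cdot)$. If $u$ is continuous or $F$ is coercive, then $u\le w$.
\end{teo}

\begin{rema}
Condition \eqref{order} is trivial when $F=F'$. The last hypothesis prevents $u$ from jumping at the end of a degenerate edge. It plays the role of the weak continuity assumption of~\cite{IM}.
\end{rema}

The proof occupies the rest of the section. We begin by freezing the time variable. Let $u$ be a subsolution of \eqref{pde} in the open edges, $I\subset[0,\infty)$ a compact interval, $\psi\in C^1(I)$, and
\begin{equation}\label{U}
U(x)=\max_{t\in I}\{u(t,x)-\psi(t)\}.
\end{equation}
We assume that, for each $x$, all maximizers are interior to $I$. The function $U$ is bounded and usc, and it is continuous if $u$ is. If $x\in E$, $(p,X)$ is in the superjet $J^{2,+}U(x)$ and $t$ is a maximizer, then $\psi'(t)+G_E(x,p,X)\le0$. Hence
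\begin{equation}\label{Ua}
G_E(x,p,X)\le C_0:=\max_I|\psi'|.
\end{equation}
Suppose that the maximizer $t_0$ at some point $x_0\in\Gamma$ is unique, and put $s=\psi'(t_0)$. By upper semicontinuity, the maximizers at $x$ tend to $t_0$ when $x\to x_0$ and $U(x)\to U(x_0)$. Therefore
\begin{equation}\label{Ub}
s+G_E(x,p,X)\le o(1)\quad\text{as $x\to x_0$ and }U(x)\to U(x_0),
\end{equation}
uniformly in $(p,X)\in J^{2,+}U(x)$, hence also in the closure $\bar J^{2,+}U(x)$. For a supersolution $w$, the function $W=\min_I(w-\psi)$ has the symmetric properties.

At a vertex $\ver$, let $\underline p_i$ and $\bar p_i$ be the lower and upper limits of $(U(x)-U(\ver))/x$ as $x\to0$ in $E_i$. Define $\underline p{}'_i$ and $\bar p{}'_i$ in the same way for $W$.

\begin{lema}\label{slopes}
With these notations:
\begin{itemize}
\item[(i)] $\bar p_i<+\infty$ for all $i$, and $\underline p{}'_i>-\infty$ for $i\notin\D_\ver$.
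\item[(ii)] If $i\in\D_\ver$ and $u$ is continuous, then $\bar p_i>-\infty$.
\end{itemize}
If moreover the maximizer $t_0$ at $\ver$ is unique and $s=\psi'(t_0)$, then:
\begin{itemize}
\item[(iii)] $s+H_i(p)\le0$ for all $i$ and all $p\in(\underline p_i,\bar p_i)$.
\item[(iv)] If $i\in\D_\ver$ and $\bar p_i$ is finite, then $s+H_i(\bar p_i)\le0$.
\end{itemize}
Statements (iii) and (iv) hold for $W$ with reversed inequalities, for $p\in(\underline p{}'_i,\bar p{}'_i)$ and for a finite $\underline p{}'_i$ respectively.
\end{lema}

\begin{proof}
We work on $\bar E_i$, where $\ver$ is the point $0$.

(i) Let $b(x)=L(x-Kx^2)$ on $[0,1/(4K)]$, so that $L/2\le b'\le L$ and $b''=-2KL$. Fix $K$ so large that (G3) applies on this interval and $2\theta K>\Lambda$. Then $G_i(x,b',b'')$ is at least $G_i(x,0,0)+(2\theta K-\Lambda)L$ in case \eqref{ell}, and at least $\theta L/2-\Lambda$ in case \eqref{deg}. For $L$ large, it exceeds $C_0$, and $b(1/(4K))$ exceeds the oscillation of $U$. By \eqref{Ua}, the maximum of $U-b$ is then attained at $0$, so $\bar p_i\le L$. In case \eqref{ell}, the symmetric argument applies to $W$.

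(ii) Let $y\le\theta/(2\Lambda)$ be small. The function $U(x)+Ly\log x$ attains its maximum on $(0,y]$. At a maximum point $x<y$, \eqref{Ua} and \eqref{deg} would give
\[
C_0\ge G_i\big(x,-Ly/x,Ly/x^2\big)\ge\theta L-\Lambda-\Lambda Ly\ge\theta L/2-\Lambda,
\]
which is false for a large $L$ independent of $y$. So the maximum is at $y$, and $U(y/2)\le U(y)+Ly\log2$. Iterating and using the continuity of $U$ at $0$, we get $U(0)\le U(y)+2Ly\log2$.

(iii) The function $U(x)-U(0)-px$ takes both signs arbitrarily close to $0$. Hence it has positive local maxima at points $x_k\downarrow0$. As $U$ is usc, $U(x_k)\to U(0)$. Apply \eqref{Ub} to $(p,0)\in J^{2,+}U(x_k)$.

(iv) Put $Z(x)=U(x)-U(0)-\bar p_ix$. Then $Z(x)\le o(x)$, and $Z(x_k)=o(x_k)$ for some $x_k\downarrow0$. For $\e>0$ and $k$ large, the maximum of $Z(x)-\e(x-x_k)^2/x_k$ on $[x_k/2,3x_k/2]$ is attained at an interior point $y_k$, and $U(y_k)\to U(0)$. Thus $(p_k,2\e/x_k)\in J^{2,+}U(y_k)$ with $|p_k-\bar p_i|\le\e$. Since $y_k^2/x_k\to0$, \eqref{Ub} and \eqref{deg} give $s+H_i(\bar p_i)\le\Lambda\e$.

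The proofs of (iii) and (iv) do not use coercivity, so they apply symmetrically to $W$.
\end{proof}

The next result is the core of the paper. For continuous $u$, it involves no vertex condition at all.

\begin{prop}\label{contact}
Let $u$ and $w$ be a sub- and a supersolution of \eqref{pde} in the open edges, with $u(0,\cdot)\le w(0,\cdot)$ and $u>w$ at some point. Assume that $u$ is continuous, or is a subsolution for a coercive family. Fix $O\in\VV$. Then there are a vertex $\ver$, numbers $s'<\bar s<s$ and $r'<r$, and functions $q,m\in C(\Gamma_\ver)$ such that
\[
(s,r,q-m)\in J_\ver^+u,\qquad(s',r',q+m)\in J^-_\ver w,\qquad(\bar s,r,q)\in\Sigma_\ver.
\]
Here $m\ge0$ vanishes near the points $\ver_i$, and, if $\ver=O$, $m$ is positive at all the other vertices.
\end{prop}

\begin{proof}
\emph{Step 1. Doubling of the time variable.} Choose $T,\delta>0$ such that $u-w-\delta/(T-t)$ is positive somewhere in $[0,T)\times\Gamma$. For $\e>0$ small,
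\[
u(t,x)-w(t',x)-\frac{(t-t')^2}{\e}-\frac{\delta}{T-t}
\]
attains a positive maximum on $[0,T)\times[0,T]\times\Gamma$ at a point $(t_0,t_0',x_0)$. By the initial inequality and semicontinuity, $t_0,t_0'\in(0,T)$. Keeping $t_0,t'_0$ fixed, we choose $x_0\neq O$ if this is possible. Set
\[
r=u(t_0,x_0)>r'=w(t_0',x_0),\qquad s'=\frac{2(t_0-t_0')}{\e},\qquad s=s'+\frac{\delta}{(T-t_0)^2}.
\]
Let $I,I'\subset(0,T)$ be compact intervals centered at $t_0,t_0'$, and
\[
\psi(t)=s(t-t_0)+K(t-t_0)^2,\qquad\tilde\psi(t')=s'(t'-t_0')-K(t'-t_0')^2.
\]
For $K$ large, Taylor's formula gives, on $I\times I'\times\Gamma$,
\begin{equation}\label{split}
\big(u(t,x)-\psi(t)\big)-\big(w(t',x)-\tilde\psi(t')\big)\le r-r'-(t-t_0)^2-(t'-t_0')^2.
\end{equation}
Let $U=\max_I(u-\psi)$ and $W=\min_{I'}(w-\tilde\psi)$. For $K$ large, all the extremal times are interior, because $u$ and $w$ are bounded. By \eqref{split},
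\begin{equation}\label{UW}
U-r\le W-r'\ \text{ on }\Gamma,\qquad U(x_0)=r,\qquad W(x_0)=r',
\end{equation}
and the extremal times at $x_0$ are $t_0$ and $t_0'$ only. If $x_0=O$, the inequality in \eqref{UW} is strict away from $O$, by \eqref{split} and the choice of $x_0$.

\emph{Step 2. The point $x_0$ is a vertex.} Otherwise, maximize $U(x)-W(y)-\frac k2|x-y|^2-|x-x_0|^4$ near $(x_0,x_0)$. As $k\to\infty$, the maximum points satisfy $x_k,y_k\to x_0$, $U(x_k)\to r$, $W(y_k)\to r'$ and $k|x_k-y_k|^2\to0$. The theorem of sums \cite[Theorem 3.2]{CIL}, (G1), (G2) and \eqref{Ub} for $U$ and $W$ give $s\le s'$, which is false. We write $\ver=x_0$.

\emph{Step 3. The slopes are ordered.} By \eqref{UW}, $\underline p_i\le\underline p{}'_i$ and $\bar p_i\le\bar p{}'_i$. Any $p\in(\underline p{}'_i,\bar p_i)$ would satisfy $s+H_i(p)\le0\le s'+H_i(p)$ by Lemma~\ref{slopes}(iii). Since $s>s'$, there is no such $p$. Thus
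\[
\bar p_i\le\underline p{}'_i\quad\text{for all }i.
\]

Next, $\bar p_i>-\infty$ for $i\in\D_\ver$. If $u$ is continuous, this is Lemma~\ref{slopes}(ii). Otherwise $u$ is a subsolution for a coercive $F$. If $\bar p_i=-\infty$, Lemma~\ref{slopes}(i) allows us to choose $q\in C(\Gamma_\ver)$ with $U\le r+\chi q$, with $q(\ver_i)$ as negative as we wish and $q(\ver_j)$ as large as we wish for $j\ne i$. Then $(s,r,q)\in J_\ver^+u$. By \eqref{coerc} and \eqref{deg}, all the terms in Proposition~\ref{reduc} are positive, a contradiction.

\emph{Step 4. Choice of intermediate slopes.} For $i\notin\D_\ver$, Lemma~\ref{slopes}(i) and Step~3 provide a real number $p_i\in[\bar p_i,\underline p{}'_i]$.

Choose $\bar s\in(s',s)$ such that no $H_i$, $i\in\D_\ver$, is identically equal to $-\bar s$ on an interval. This excludes only countably many values. Let $i\in\D_\ver$. By Lemma~\ref{slopes}(iv), $\bar s+H_i(\bar p_i)<0$. There is also a real number $P_i\in(\bar p_i,\underline p{}'_i]$ with $\bar s+H_i(P_i)>0$. Indeed, we take $P_i=\underline p{}'_i$ if this is finite, and use the coercivity of $H_i$ otherwise. Then
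\[
p_i=\sup\{p\in[\bar p_i,P_i]:\ \bar s+H_i(p)<0\}
\]
lies in $(\bar p_i,P_i)$. It is an upcrossing of $\bar s+H_i$, by the choice of $\bar s$.

\emph{Step 5. Insertion of a common profile.} If $\ver\ne O$, take $m=0$. If $\ver=O$, the lsc function $(W-r'-U+r)/\chi$ is positive on $\Gamma\setminus\{O\}$, so we can choose $m$ as in the statement with $2m$ below this function. Define, on $\Gamma\setminus\{\ver\}$,
\[
q^-=\frac{U-r}{\chi}+m,\qquad q^+=\frac{W-r'}{\chi}-m,
\]
and set $q^\pm(\ver_i)=p_i$. Since $\bar p_i\le p_i\le\underline p{}'_i$, the function $q^-$ is usc and $q^+$ is lsc on $\Gamma_\ver$. They are real-valued and $q^-\le q^+$. By Hahn's insertion theorem (see~\cite{To}), such a pair on a metric space is separated by a continuous function: $q^-\le q\le q^+$. Then $q(\ver_i)=p_i$, so $(\bar s,r,q)\in\Sigma_\ver$. Finally,
\[
u\le r+\psi+\chi(q-m)\ \text{ on }I\times\Gamma,\qquad w\ge r'+\tilde\psi+\chi(q+m)\ \text{ on }I'\times\Gamma,
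\]
which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
Assume that $u>w$ somewhere. Let $K=1+\|\zeta\|+\Lambda(\|\zeta_x\|+\|\zeta_{xx}\|)$ and
\[
u_\eta=u+\eta(\zeta-K-Kt),\qquad w_\eta=w-\eta(\zeta-K-Kt).
\]
By (G1) and monotonicity, $u_\eta$ is a subsolution for the family $F_\ver(\cdot+\eta\bd)$, which is coercive if $F$ is. Likewise, $w_\eta$ is a supersolution for $F'_\ver(\cdot-\eta\bd)$. For $\eta>0$ small, Proposition~\ref{contact} applies to $u_\eta$ and $w_\eta$.

Put $\xi=(\bar s,r,q)\in\Sigma_\ver$ and $\tilde\bd=\eta\bd+(0,0,-m)$. For $i\in\D_\ver$ we have $s+H_i(q(\ver_i))>0>s'+H_i(q(\ver_i))$. Proposition~\ref{reduc} and monotonicity therefore give
\[
F_\ver(\xi+\tilde\bd)\le0\le F'_\ver(\xi-\tilde\bd).
\]
If $\ver\ne O$, we use $\tilde\bd\succeq\eta\bd$ and transversality to deduce $F_\ver(\xi)<0<F'_\ver(\xi)$. If $\ver=O$, the function $\eta\zeta/\chi+m$ is positive on $\Gamma_\ver$. Hence $\tilde\bd\succeq\e\be$ for some $\e>0$, and the same inequalities follow. This contradicts \eqref{order}.
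\end{proof}

\section{Well-posedness, classification and consequences.}\label{sec:class}

\subsection{Every regular family generates a realization.}

\begin{teo}\label{wp}
Let $F$ be a regular family.
\begin{itemize}
\item[(i)] For each $f\in C(\Gamma)$, problem \eqref{pb} has a unique solution with initial datum $f$. These solutions define a realization $S^F$, which is local at every vertex where $F_\ver$ is local.
\item[(ii)] Let $F'$ be another regular family, with the same exceptional vertex if both have one. Then $S^F_tf\le S_t^{F'}f$ for all $t,f$ if and only if \eqref{order} holds. In particular, $S^F=S^{F'}$ if and only if $F_\ver F'_\ver\ge0$ on $\Sigma_\ver$ for every $\ver$. When $\D_\ver=\emptyset$, this condition means $F_\ver=F'_\ver$.
\end{itemize}
\end{teo}

\begin{proof}
(i) Uniqueness follows from Theorem~\ref{comp}. For existence, replace $F_\ver$ by its maximum with the right-hand sides of \eqref{coerc}. These are local Feller functions, strictly increasing in $s$, so the new family is regular and coercive. Its subsolutions are subsolutions for $F$. Its supersolutions are supersolutions for $F$ as well, because $s-\theta p-\Lambda\ge0$ implies $s+H_i(p)\ge0$. We may thus assume that $F$ is coercive. We use Perron's method~\cite{Is}, and give the details at the vertices since the conditions are nonlocal.

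\emph{Barriers.} Let $\e>0$ and $g\in C^2(\Gamma)$ with $\|g-f\|\le\e$. The function $z=2\e\tanh(L\zeta/\e)$ is in $C^2(\Gamma)$, vanishes on $\VV$, and satisfies $\min(L\zeta,\e)\le z\le2\e$. By Lemma~\ref{barrier}, for $L$ and then $C$ large,
\[
b^\pm=g\pm(3\e-z+Ct)
\]
are a supersolution and a subsolution, with $f-4\e\le b^-\le f\le b^+\le f+4\e$ at $t=0$.

Let $u$ be the usc envelope of the supremum of all subsolutions which lie below $f$ at $t=0$, and let $u_*$ be the lsc envelope of $u$. By Theorem~\ref{comp}, $b^-\le u\le b^+$ for every $\e$. Hence $u=u_*=f$ at $t=0$.

\emph{The function $u$ is a subsolution.} This is classical in the edges. Let $\varphi$ touch $u$ from above at $(t_0,\ver)$, and add $\e((t-t_0)^2+\chi^2)$ to make the contact strict. There are subsolutions $u_n$ such that $u_n-\varphi$ attains its maximum on $I\times\Gamma$ at points $(t_n,x_n)\to(t_0,\ver)$, with $u_n(t_n,x_n)\to u(t_0,\ver)$. Along a subsequence, either $x_n=\ver$ or $x_n$ stays in one edge. In both cases we pass to the limit in the viscosity inequality, by continuity of $F_\ver$ and $G_i$, and then let $\e\to0$.

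\emph{The function $u_*$ is a supersolution.} In the edges, the usual bump construction applies. It preserves the vertex inequalities, since a test function above the enlarged function is also above $u$. Suppose that $\varphi$ touches $u_*$ from below at $(t_0,\ver)$, on $I\times\Gamma$, and that all the terms in Definition~\ref{def-visc} are negative. Let
\[
\tilde\varphi=\varphi+\gamma-\e\big((t-t_0)^2+\chi^2\big).
\]
For $\e>0$ and then $\gamma>0$ small, $\tilde\varphi$ satisfies the edge and vertex inequalities classically in a neighborhood of $(t_0,\ver)$, and $\tilde\varphi<u$ on $I\times\Gamma$ outside a smaller neighborhood. Define $\tilde u=\max(u,\tilde\varphi)$ on $I\times\Gamma$, and $\tilde u=u$ elsewhere. A test function touching $\tilde u$ from above at a vertex touches either $u$ or $\tilde\varphi$. In the second case its datum is $\preceq$ that of $\tilde\varphi$, so $F_\ver$ is negative on it. Hence $\tilde u$ is a subsolution. It exceeds $u$ somewhere, which is impossible.

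Theorem~\ref{comp} now gives $u\le u_*$, so $u$ is a solution. The semigroup property follows from uniqueness. Property (R1) follows from comparison, since adding a constant $c\ge0$ to a solution gives a supersolution. Locality is Lemma~\ref{local}.

(ii) If \eqref{order} holds, apply Theorem~\ref{comp}. If it fails at $\xi=(s,r,q)$, Proposition~\ref{speed} with $f=r+\chi q$ gives $S^F_hf(\ver)>r+sh>S^{F'}_hf(\ver)$ for small $h$. Finally, two distinct Feller functions have opposite signs somewhere in $\X_\ver$, as one sees by translating along $\be$.
\end{proof}

\subsection{The nonlinear Feller theorem.}
For a realization $S$, we define the \emph{lower speed} at $\ver$ by
\[
\sigma_\ver(f)=\liminf_{h\downarrow0}\frac{S_hf(\ver)-f(\ver)}{h}\in[-\infty,+\infty].
\]

\begin{teo}\label{main}
Assume (G1)--(G3), and let $S$ be any realization of \eqref{pde}.
\begin{itemize}
\item[(i)] For each vertex $\ver$, the formula
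\begin{equation}\label{defF}
F_\ver(s,r,q)=\inf\big\{c\in\R:\ s-c\le\sigma_\ver\big(r-c+\chi(q+c)\big)\big\}
\end{equation}
defines an admissible Feller function. Every orbit $u$ of $S$ satisfies
\begin{equation}\label{strong}
F_\ver\le0\ \text{ on }J_\ver^+u,\qquad F_\ver\ge0\ \text{ on }J_\ver^-u,
\end{equation}
and is therefore a solution of \eqref{pb}. The function $F_\ver$ is local if $S$ is local at $\ver$, independent of $r$ if $S$ commutes with constants, and convex if $S$ is concave.
\item[(ii)] If $S$ is local at all vertices except possibly one, or if $S$ is concave, then $F$ is regular and $S=S^F$.
\item[(iii)] In all cases, $S$ is determined by the values $\sigma_\ver(r+\chi q)$, for $\ver\in\VV$, $r\in\R$ and $q\in C(\Gamma_\ver)$.
\end{itemize}
\end{teo}

\begin{proof}
Fix $\ver$ and let $\A=\{(s,r,q)\in\X_\ver:\ s\le\sigma_\ver(r+\chi q)\}$, so that $F_\ver(\xi)=\inf\{c:\ \xi-c\be\in\A\}$.

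\emph{Step 1. The set $\A$ is a lower set.} If $r\le r'$ and $q\ge q'$, then $r'+\chi q'\le(r+\chi q)+(r'-r)$. By (R1), $\sigma_\ver(r'+\chi q')\le\sigma_\ver(r+\chi q)$. Hence $\xi\preceq\xi'\in\A$ implies $\xi\in\A$.

\emph{Step 2. Data of the orbits.} For an orbit $u$, we claim that
\begin{equation}\label{dpp}
\begin{aligned}
(s,r,q)\in J^+_\ver u,\ \bar r<r\quad&\Longrightarrow\quad\sigma_\ver(\bar r+\chi q)\ge s,\\
(s,r,q)\in J^-_\ver u,\ \bar r>r\quad&\Longrightarrow\quad\sigma_\ver(\bar r+\chi q)\le s.
\end{aligned}
\end{equation}
In the first case, $u(t-h,\cdot)\le\bar r+\chi q+c_h$, where $c_h=r-\bar r-sh+o(h)$ is positive for small $h$. By (R1) and the semigroup property,
\[
r=u(t,\ver)\le S_h(\bar r+\chi q)(\ver)+c_h,
\]
that is, $S_h(\bar r+\chi q)(\ver)-\bar r\ge sh+o(h)$. In the second case, $\bar r+\chi q\le u(t-h,\cdot)+\bar r-r+sh+o(h)$, and we argue in the same way. With Step~1, we obtain, for all $\e>0$,
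\begin{equation}\label{inA}
\xi\in J_\ver^+u\ \Longrightarrow\ \xi-\e\be\in\A,\qquad\xi\in J_\ver^-u\ \Longrightarrow\ \xi+\e\be\notin\A.
\end{equation}

\emph{Step 3. The functions $r+\chi q$ with $(s,r,q)\in\A$ are dense.} Let $f\in C(\Gamma)$, $u=Sf$ and $\e>0$. Choose $\tau>0$ such that $\|S_tf-f\|\le\e$ for $t\le\tau$. Define $U$ by \eqref{U} with $I=[0,\tau]$ and $\psi(t)=3\e(2t/\tau-1)^2$. The maximizers are interior, $U$ is continuous and $\|U-f\|\le\e$. By Lemma~\ref{slopes}(i), $U\le U(\ver)+L\chi$ for some $L$. The function
\[
q=\min\Big\{L,\ \frac{U-U(\ver)+\e}{\chi}\Big\}
\]
belongs to $C(\Gamma_\ver)$, and $U\le U(\ver)+\chi q\le U+\e$. If $t_0$ is a maximizer at $\ver$ and $r=u(t_0,\ver)$, then $(\psi'(t_0),r,q)\in J_\ver^+u$ and $\|r+\chi q-f\|\le5\e$. We conclude with \eqref{inA}.

\emph{Step 4. The same holds for the complement of $\A$.} If $\D_\ver=\emptyset$, the argument of Step~3 applies symmetrically, by Lemma~\ref{slopes}(i). If there is some $i\in\D_\ver$, we show that $\sigma_\ver(f)\le\Lambda$ for every $f$. Then no datum with $s>\Lambda$ belongs to $\A$.

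Let $u=Sf$, and suppose that $u(\cdot,\ver)-\psi$ has a local maximum at $t_0>0$, with $\psi\in C^1$. Adding $K(t-t_0)^2$ to $\psi$, we can assume that the maximizers in \eqref{U} are interior and that $t_0$ is the only one at $\ver$. Lemma~\ref{slopes}(i), (ii), (iv) gives $\psi'(t_0)\le-H_i(\bar p_i)\le\Lambda$. So $u(\cdot,\ver)$ is a continuous viscosity subsolution of $g'\le\Lambda$, and $u(t,\ver)\le f(\ver)+\Lambda t$.

\emph{Step 5. Proof of (i).} The lower set $\A$ is neither empty nor all of $\X_\ver$, and every datum lies between two multiples of $\be$. Hence $F_\ver$ is finite. It is a Feller function, nonpositive on $\A$ and nonnegative outside $\A$. It is admissible by Steps 3 and 4. Then \eqref{inA} gives \eqref{strong}, and \eqref{jet} shows that the orbits solve \eqref{pb}.

Assume that $S$ is local at $\ver$, and let $q,q'$ agree at the points $\ver_i$. The function $\tilde q=\max(q,q'+\e)$ equals $q'+\e$ near these points, so
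\[
\sigma_\ver(r+\chi(q'+\e))=\sigma_\ver(r+\chi\tilde q)\ge\sigma_\ver(r+\chi q).
\]
Applying this to the translates along $\be$, we get $F_\ver(s,r,q')\le F_\ver(s,r,q)+\e$. Hence $F_\ver$ is local. If $S$ commutes with constants, $\A$ is invariant under translations of $r$, and so is $F_\ver$. If $S$ is concave, $\A$ is convex because the lower limit is superadditive, and so $F_\ver$ is convex.

\emph{Step 6. Proof of (ii) and (iii).} Under the hypotheses of (ii), $F$ is regular by (i) and Lemma~\ref{rep}(ii). The orbits of $S$ solve \eqref{pb}, so $S=S^F$ by Theorem~\ref{wp}.

For (iii), let $S'$ be a realization with the same lower speeds, and suppose that $u=Sf$ exceeds $w=S'f$ somewhere. Since $m\ge0$, Proposition~\ref{contact} gives $(s,r,q)\in J^+_\ver u$ and $(s',r',q)\in J_\ver^-w$, with $s'<s$ and $r'<r$. For $\bar r\in(r',r)$, \eqref{dpp} yields $s\le\sigma_\ver(\bar r+\chi q)\le s'$, a contradiction. Thus $S\le S'$, and $S=S'$ by symmetry.
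\end{proof}

\subsection{Local, concave, linear and first-order realizations.}
Statement (A) of the introduction is Theorem~\ref{main}(i) combined with Lemma~\ref{rep}(i). We now list the main special cases.

\begin{coro}\label{cases}
\begin{itemize}
\item[(i)] The realizations which are local at every vertex are exactly the semigroups generated by admissible Kirchhoff conditions \eqref{kirch}.
\item[(ii)] Every concave realization is generated by Bellman conditions of the form $\sup_\nu\{L_\nu u-c_\nu\}=0$.
\item[(iii)] If the $G_E$ are linear, every linear realization is generated by Feller's conditions $L_\nu u=0$, with a unique $\nu$ at each vertex.
\item[(iv)] Let $S$ be local at every vertex and commute with constants. Suppose that all the edges at $\ver$ are degenerate, and that each $H_i$ is strictly decreasing up to some $p_i^0$ and strictly increasing afterwards. Put $A_0=\max_iH_i(p_i^0)$ and $H_i^-(p)=H_i(\min(p,p^0_i))$. Then, for a unique $A\ge A_0$, the condition at $\ver$ can be replaced by the flux-limited condition
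\begin{equation}\label{FL}
u_t+\max\big\{A,\ \max_iH_i^-(\partial_iu)\big\}=0.
\end{equation}
\end{itemize}
\end{coro}

\begin{proof}
Statements (i) and (ii) follow from Theorems~\ref{wp} and~\ref{main} and Lemma~\ref{rep}.

In (iii), all the sets $\D_\ver$ are empty, since a linear function is not coercive. We have $S=S^F$ with $F_\ver$ convex. The opposite of an orbit is an orbit, so the regular family $-F_\ver(-\,\cdot)$ also generates $S$. By Theorem~\ref{wp}(ii), $F_\ver$ is unique and odd. It is therefore linear, that is, $F_\ver=L_\nu$.

In (iv), $\Sigma_\ver$ consists of the data with $s=-\lambda$ and $q(\ver_i)=p_i(\lambda)$, where $\lambda>A_0$ and $p_i(\lambda)>p^0_i$ solves $H_i=\lambda$. As $F_\ver$ is local and independent of $r$, it is a continuous function of $\lambda$ on $\Sigma_\ver$, which decreases strictly to $-\infty$. It thus has the sign of $A-\lambda$ for a unique $A\ge A_0$. On $\Sigma_\ver$, the left-hand side of \eqref{FL} equals $A-\lambda$. Apply Theorem~\ref{wp}(ii).
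\end{proof}

Part (iii) recovers Feller's theorem for compact metric graphs. Part (iv) is the analogue of the Hamilton--Jacobi result of~\cite{Ca}, for any number of edges and without scale invariance.

\subsection{Sliding vertices.}\label{sec:sliding}
We show that the hypothesis in Theorem~\ref{main}(ii) cannot be removed. Consider the heat equation on $\Gamma=[0,1]$, and fix $\kappa\in[-1,1]$. Let the boundary values $g_0(t),g_1(t)$ start from $f(0),f(1)$, move towards each other at unit speed until they meet, and then move together at speed $\kappa$. Explicitly, $g_j(t)$ is the median of the three numbers
\[
f(j)-t,\qquad f(j)+t,\qquad\tfrac{1-\kappa}2\max\{f(0),f(1)\}+\tfrac{1+\kappa}2\min\{f(0),f(1)\}+\kappa t.
\]
This semiflow on $\R^2$ preserves order and commutes with constants. Solving the heat equation with initial datum $f$ and Dirichlet data $g_0,g_1$ therefore defines a realization $S^\kappa$.

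\begin{prop}
Let $F$ be any family of Feller functions such that the orbits of $S^0$ solve \eqref{pb}. Then $u=S^\kappa0$ solves \eqref{pb} for every $\kappa\in[-1,1]$. In particular, no such family characterizes $S^0$.
\end{prop}

\begin{proof}
We have $u(t,0)=u(t,1)=\kappa t$. If $(s,r,q)\in J^+_0u$, then $s=\kappa$ and $q(1)\ge0$. Suppose that $F_0(s,r,q)>0$. Then $F_0(s,r,q+\e)>0$ for a small $\e>0$. With $f=r+\chi(q+\e)$, Proposition~\ref{speed} gives $S^0_hf(0)<r+\kappa h$ for small $h$. But $f(1)>f(0)$, so $S^0_hf(0)=r+h$, a contradiction. The inequalities on $J^-_0u$ and at the vertex $1$ are obtained symmetrically.
\end{proof}

The parameter $\kappa$ is the lower speed of the functions with $f(0)=f(1)$, in agreement with Theorem~\ref{main}(iii). It is lost in \eqref{defF} because the lower speed is discontinuous there.

\subsection{Limits of monotone approximations.}
The convergence theorem of Barles and Souganidis~\cite{BS} requires consistency at every point. At a vertex, the effective condition is often unknown. The classification shows that, under a compactness hypothesis, there always is one along a subsequence.

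Let $\pi_n:X_n\to\Gamma$ be maps whose images become dense in $\Gamma$, let $h_n\to0$, and let $T_n$ act on the bounded functions on the set $X_n$. For $f\in C(\Gamma)$, put $u_n^f(t,\cdot)=T_n^{\lfloor t/h_n\rfloor}(f\circ\pi_n)$. We write $u_n^f\to u$ if $u_n^f(t,z)-u(t,\pi_nz)\to0$, uniformly for $z\in X_n$ and $t$ bounded.

\begin{teo}
Assume that
\begin{itemize}
\item[(a)] each $T_n$ satisfies (R1);
\item[(b)] $T_ng(z)$ depends only on the values $g(z')$ with $\rho(\pi_nz,\pi_nz')\le\delta_n$, where $\delta_n\to0$;
\item[(c)] for $f$ in a dense subset of $C(\Gamma)$, every subsequence of $(u_n^f)$ has a further subsequence converging to a continuous solution of \eqref{pde} in the open edges.
\end{itemize}
Then there are a subsequence and local admissible Feller functions $F_\ver$ such that $u_n^f\to S^Ff$ for every $f\in C(\Gamma)$.
\end{teo}

\begin{proof}
A diagonal argument gives convergence along one subsequence for $f$ in a countable dense set, and then for all $f$ by (a). Call the limit $S_tf$. Properties (R1) and (R2) are stable under uniform limits. The semigroup property follows from $T_n^{k+l}=T_n^kT_n^l$ and (a). So $S$ is a realization.

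Let $f=g$ on the ball of radius $2\delta$ around $\ver$, with $\delta$ small. By (a), (b) and induction on the time steps, $|u_n^f-u_n^g|$ on $\{\rho(\pi_n\cdot,\ver)\le\delta\}$ is bounded by its supremum at earlier times on $\{\delta<\rho(\pi_n\cdot,\ver)\le\delta+\delta_n\}$. In the limit,
\[
|S_tf-S_tg|(\ver)\le\max_{t'\le t,\ \rho(x,\ver)=\delta}|S_{t'}f-S_{t'}g|(x)=O(t^2),
\]
by Lemma~\ref{local}. Hence $S$ is local at every vertex, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Open questions.}
When two or more vertices are not transversal, Theorem~\ref{main}(iii) shows that the lower speeds still determine the realization, but we do not describe which sliding speeds can occur. We also leave open the case of diffusions such as $a(x)=x$, for which Feller's linear conditions already involve weighted derivatives, and the case of multi-dimensional junctions, where the vertex condition becomes an equation on the interface.

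\appendix
\section{}

\begin{lema}\label{barrier}
Let $F$ be an admissible Feller function at $\ver$, $r\in\R$, $q\in C(\Gamma_\ver)$ and $\e>0$. For all large $L$, with $z=\min(L\zeta,\e)$,
\[
F(-L,r,q+z/\chi)\le0\le F(L,r,q-z/\chi).
\]
\end{lema}

\begin{proof}
We prove the second inequality, the first being symmetric. Choose $A>0$ such that $A\chi\ge\e$ on a neighborhood $B$ of $\VV\setminus\{\ver\}$. By admissibility, there is a datum with $F(s',r',q')\ge0$ such that $r'+\chi q'$ is within $\e/2$ of $r+\chi q-\e/2+A\chi$. Then $r'\le r$ and $\chi(q'-q)\ge A\chi-\e$. Thus $\chi(q'-q)$ is at least $-\e$ on $\Gamma$, and nonnegative on $B$. Outside $B$, it is at least $-L\zeta$ for $L$ large, because $\chi/\zeta$ is bounded there. Hence $q'\ge q-z/\chi$, and $(s',r',q')\preceq(L,r,q-z/\chi)$ as soon as $L\ge s'$.
\end{proof}

\begin{lema}\label{local}
Let $f,g\in C(\Gamma)$ agree near $y\in\Gamma$. Then $S_tf(y)-S_tg(y)=O(t^2)$ in each of the following cases: $S$ is a realization and $y$ lies in an open edge; or $S=S^F$ with $F$ regular, and $y$ is a vertex at which $F_y$ is local.
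\end{lema}

\begin{proof}
Let $B_\delta$ be the closed ball of radius $\delta$ around $y$. Choose $\delta$ such that $f=g$ on $B_{3\delta}$ and $B_{4\delta}\setminus\{y\}$ contains no vertex. Take $\omega_1,\omega_2\in C^2(\Gamma)$ with values in $[0,1]$ such that $\omega_1=0$ on $B_{2\delta}$, $\omega_1=1$ outside $B_{3\delta}$, $\omega_2=0$ on $B_\delta$, and $\omega_2=1$ outside $B_{2\delta}$. For $C\ge\Lambda\max_j(\|\omega_j'\|+\|\omega_j''\|)$, the function
\[
b=\|f-g\|\,(\omega_1+Ct\,\omega_2+C^2t^2)
\]
satisfies $b_t\ge\Lambda(|b_x|+|b_{xx}|)$. By (G1), $Sg+b$ is a supersolution in the open edges, and it lies above $f$ at $t=0$.

In the first case, $Sf\le Sg+b$ on the boundary of the interval $B_{3\delta}$ by (R1). The same inequality holds inside, by the classical comparison principle on an interval \cite[Theorem 8.2]{CIL}.

In the second case, $b$ and $b_t$ are nonnegative, $b(t,\cdot)$ is constant near every vertex, and it is maximal at the vertices other than $y$. Since $F_y$ is local, $Sg+b$ is a supersolution for $F$, and Theorem~\ref{comp} gives $Sf\le Sg+b$.

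In both cases we conclude by noting that $b(t,y)=O(t^2)$ and exchanging $f$ and $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLM} L. Alvarez, F. Guichard, P.-L. Lions and J.-M. Morel, Axioms and fundamental equations of image processing, \emph{Arch. Rational Mech. Anal.} 123 (1993), 199--257.

\bibitem{BC} G. Barles and E. Chasseigne, \emph{On Modern Approaches of Hamilton--Jacobi Equations and Control Problems with Discontinuities}, Birkh\"auser, 2024.

\bibitem{BLT} G. Barles, O. Ley and E. Topp, Degenerate elliptic PDEs on a network with Kirchhoff conditions, arXiv preprint, September 2025.

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem{Bi} S. Biton, Nonlinear monotone semigroups and viscosity solutions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 383--402.

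\bibitem{BP} A. Bobrowski and A. Pilipenko, Analytic and stochastic description of Brownian motions on star graphs, arXiv:2511.20039.

\bibitem{Ca} P. Cardaliaguet, A note on contractive semi-groups on a 1:1 junction for scalar conservation laws and Hamilton--Jacobi equations, arXiv:2411.12326.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{Fe} W. Feller, The parabolic differential equations and the associated semi-groups of transformations, \emph{Ann. of Math.} 55 (1952), 468--519.

\bibitem{FIM} N. Forcadel, C. Imbert and R. Monneau, Nonconvex coercive Hamilton--Jacobi equations: Guerand's relaxation revisited, \emph{Pure Appl. Anal.} 6 (2024).

\bibitem{Gu} J. Guerand, Effective nonlinear Neumann boundary conditions for 1D nonconvex Hamilton--Jacobi equations, \emph{J. Differential Equations} 263 (2017), 2812--2850.

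\bibitem{GS} N. Guillen and R. W. Schwab, Min-max formulas for nonlocal elliptic operators, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{IM} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton--Jacobi equations on networks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 357--448.

\bibitem{IN} C. Imbert and V. D. Nguyen, Effective junction conditions for degenerate parabolic equations, \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{Is} H. Ishii, Perron's method for Hamilton--Jacobi equations, \emph{Duke Math. J.} 55 (1987), 369--384.

\bibitem{IMK} K. It\^o and H. P. McKean, Brownian motions on a half line, \emph{Illinois J. Math.} 7 (1963), 181--231.

\bibitem{KPS} V. Kostrykin, J. Potthoff and R. Schrader, Brownian motions on metric graphs, arXiv:1102.4937.

\bibitem{LS1} P.-L. Lions and P. E. Souganidis, Viscosity solutions for junctions: well posedness and stability, \emph{Rend. Lincei Mat. Appl.} 27 (2016), 535--545.

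\bibitem{LS2} P.-L. Lions and P. E. Souganidis, Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions, \emph{Rend. Lincei Mat. Appl.} 28 (2017), 807--816.

\bibitem{RS} A. M. Rubinov and I. Singer, Topical and sub-topical functions, downward sets and abstract convexity, \emph{Optimization} 50 (2001), 307--351.

\bibitem{To} H. Tong, Some characterizations of normal and perfectly normal spaces, \emph{Duke Math. J.} 19 (1952), 289--292.

\bibitem{We} F. Werner, Brownian motions on metric graphs with non-local boundary conditions I: Characterization, arXiv:1805.06709; II: Construction, arXiv:1805.10905.

\end{thebibliography}

\end{document}
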